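\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\ISR}{\textsc{ISR}}
\newcommand{\Depth}{\textsc{Depth}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dep}{\operatorname{depth}}
\newcommand{\decprob}[3]{\begin{center}\begin{minipage}{0.9\linewidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}\end{center}}

\title{Sharpening the Complexity Analysis of Incremental Stable Roommates: An Equivalence with the Depth of Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Incremental Stable Roommates} (\ISR), some agents have changed their preferences, and a formerly stable matching has to be replaced by a closest stable one. Boehmer, Heeger, and Niedermeier [MFCS~'22] solved \ISR{} for $n$ agents and $d$ swaps in $\OO(2^{4d}n^{5d+3})$ time. We show that, for every fixed~$d$, this problem is linear-time equivalent to computing the maximum depth of axis-parallel boxes in dimension~$d$. The same holds if $d$ agents rewrite their lists arbitrarily. We obtain linear time for $d=1$ and time $\OO(m+n^{d/2})$ for $d\ge3$, where $m$ is the total length of the lists. For combinatorial algorithms, the exponent $d/2$ is optimal under the Combinatorial Clique Hypothesis. We then show that it is not optimal in general: an algebraic algorithm solves both problems in $\OO(n^{(1/2-\varepsilon)d+C})$ time for absolute constants $\varepsilon>0$ and~$C$.
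\end{abstract}

\section{Introduction}

A matching that is stable today need not be stable tomorrow. If a few students in a dormitory revise their opinions of one another, then some rooms may have to be reassigned. Moving is costly, so the administration wants to keep as many of the existing pairs as it can. Bredereck et al.~\cite{BCKLN} formalized this task as \textsc{Incremental Stable Roommates} (\ISR): given a matching $M_1$ that is stable in an old preference profile~$\PP_1$, find a matching that is stable in a new profile~$\PP_2$ and closest to~$M_1$.

Although \ISR{} is NP-hard~\cite{CM}, one may hope that small changes are easy to handle. Boehmer, Heeger, and Niedermeier~\cite{BHN} studied the number $d=|\PP_1\oplus\PP_2|$ of swaps separating the two profiles. They proved W[1]-hardness for this parameter and gave an algorithm running in $\OO(2^{4d}n^{5d+3})$ time. In this paper, we ask for the right exponent. It turns out to be the exponent of a classical geometric problem, \Depth, which asks for a point contained in as many of $N$ given axis-parallel boxes as possible.

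\subparagraph{Related Work.}
\ISR{} is fixed-parameter tractable with respect to the distance between the two matchings, and its bipartite special case is polynomial-time solvable~\cite{BCKLN}. Boehmer and Heeger~\cite{BH} adapted stable matchings to forced and forbidden pairs. Cheng and Rosenbaum~\cite{CR} parameterized optimal stable matching by a structural distance from the bipartite case. We know of no earlier improvement of the running time from~\cite{BHN}.

In dimension $d\ge3$, \Depth{} can be solved in $\OO(N^{d/2})$ time~\cite{Chan10,Chan13}. The exponent goes back to the work of Overmars and Yap~\cite{OY} on Klee's measure problem, and we know of no published improvement of it. Chan~\cite{Chan10} related it to clique detection, and later lower bounds were based on the Hyperclique Hypothesis~\cite{Kun,GK}. That hypothesis has just been refuted~\cite{ALPPW,CIMY,Fischer}, and a refutation of the Exponential Time Hypothesis has been announced~\cite{ETH}. We therefore state our lower bounds as reductions.

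\subparagraph{Our Contributions.}
Table~\ref{tab} lists the new running times. They hold for the number of agents whose preferences changed, which is at most $|\PP_1\oplus\PP_2|$.

\begin{table}[t]
\centering
\begin{tabular}{c|c|c}
 & Boehmer et al.~\cite{BHN} & this paper\\ \hline
$d=1$ & $\OO(n^8)$ & $\OO(n+m)$ (Cor.~\ref{cor:time})\\
$d=2$ & $\OO(n^{13})$ & $\OO(m+n\log n)$ (Cor.~\ref{cor:time})\\
$d\ge3$ & $\OO(n^{5d+3})$ & $\OO(m+n^{d/2})$ (Cor.~\ref{cor:time})\\
large $d$ & $\OO(n^{5d+3})$ & $\OO(n^{(1/2-\varepsilon)d+C})$ (Th.~\ref{th:fast})
\end{tabular}
\caption{Running times for \ISR{} with $n$ agents, lists of total length $m$, and a fixed number $d$ of changes. By Theorem~\ref{th:equiv}, the best possible exponent is that of \Depth{} in dimension~$d$.}\label{tab}
\end{table}

\begin{description}
\item[Section~\ref{sec:equiv} (\ISR)] We prove that \ISR{} with $d$ changes and \Depth{} in dimension $d$ reduce to each other in linear time. Each pair of $M_1$ corresponds to a box, and a set of pairs can be kept if and only if their boxes have a common point. This lowers the exponent from $5d+3$ to $d/2$, which is conditionally optimal for combinatorial algorithms.
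\item[Section~\ref{sec:fast} (\Depth; \ISR)] We show that $d/2$ is not optimal for unrestricted algorithms, by solving \Depth{} with exponent $(1/2-\varepsilon)d+C$. The constant $\varepsilon$ is tiny, so this helps only for very large~$d$. We do not determine the optimal exponent, but we bound it from both sides in terms of clique detection in hypergraphs. In particular, clique algorithms with sublinear exponent would yield the better exponent $d/3+o(d)$.
\end{description}

\section{Preliminaries}

A \emph{preference profile} gives each of $n$ agents $v$ a strict order $\succ_v$ of the agents it accepts. Acceptance is mutual. The partner of $v$ in a matching $M$ is $M(v)$. We write $M(v)=\square$ if $v$ is unmatched, which $v$ ranks last. An acceptable pair $\{v,w\}$ \emph{blocks} $M$ if $w\succ_vM(v)$ and $v\succ_wM(w)$. A matching without blocking pairs is \emph{stable}, and a pair occurring in some stable matching is a \emph{stable pair}.

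\decprob{Incremental Stable Roommates (ISR)}{Profiles $\PP_1,\PP_2$ on the same agents, a stable matching $M_1$ in $\PP_1$, and an integer~$k$.}{Does $\PP_2$ admit a stable matching $M_2$ with $|M_1\triangle M_2|\le k$?}

An agent is \emph{changed} if its two lists differ. We write $m$ for the total length of all lists, and $|\PP_1\oplus\PP_2|$ for the number of swaps of adjacent list entries needed to turn $\PP_1$ into~$\PP_2$. The following facts are standard.

\begin{lemma}[\cite{GI,Manlove}]\label{lem:basic}
The following holds in every profile.
\begin{enumerate}
\item[(a)] All stable matchings match the same agents.
\item[(b)] If a stable matching $M$ does not contain the stable pair $\{v,w\}$, then one of $v,w$ prefers the other to its partner in $M$, and the other one prefers its partner in~$M$.
\item[(c)] In $\OO(n+m)$ time, one can find a stable matching or decide that none exists.
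\end{enumerate}
\end{lemma}

By (c), we may assume that $\PP_2$ has a stable matching $M_0$ and that we know it. By (a), minimizing $|M_1\triangle M_2|=|M_1|+|M_0|-2|M_1\cap M_2|$ means maximizing $|M_1\cap M_2|$.

\subparagraph{Rotations.}
Consider a bipartite profile of men and women. In $\OO(n+m)$ time, one can compute its stable pairs, its \emph{rotations}, and an acyclic digraph of size $\OO(n+m)$ whose reachability relation is the rotation poset~\cite{Gusfield,GI,Manlove}. The down-closed sets of rotations correspond bijectively to the stable matchings. The rotations that move a given agent form a chain. They move a man through his stable partners from best to worst, and a woman from worst to best.

We add a least element $\bot$ and a greatest element $\top$ and call the resulting poset~$\Pi$. An \emph{ideal} is a down-closed set $X\subseteq\Pi$ with $\bot\in X$ and $\top\notin X$. Its stable matching is denoted by~$S_X$. Note that $\rho\le\rho'$ if and only if every ideal containing $\rho'$ contains~$\rho$. By scanning the lists, we find for every acceptable pair $e$ of a man $v$ and a woman $w$ the elements $e^-,e^+\in\Pi$ such that, for all ideals~$X$,
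\begin{equation}\label{eq:pm}
w\succ_vS_X(v)\iff e^+\in X\qquad\text{and}\qquad v\succ_wS_X(w)\iff e^-\notin X.
\end{equation}
Stability gives $e^-\le e^+$. We say that $e$ \emph{leaves} $X$ if $e^-\in X$ and $e^+\notin X$, that is, if neither agent prefers the other to its partner in~$S_X$. By Lemma~\ref{lem:basic}(b), \emph{a stable pair leaves $X$ if and only if it belongs to~$S_X$}.

\subparagraph{Boxes and Running Times.}
A \emph{box} is a product of $d$ integer intervals, and $\dep(x)$ is the number of given boxes containing the point~$x$. Replacing coordinates by their ranks brings any family of boxes into the following form.

\decprob{$d$-Depth}{$N$ boxes in $[\nu]^d$, where $\nu\le2N$, and an integer~$\lambda$.}{Is there a point $x$ with $\dep(x)\ge\lambda$?}

This can be solved in $\OO(N)$ time for $d=1$, in $\OO(N\log N)$ time for $d=2$~\cite{IA}, and in $\OO(N^{d/2})$ time for $d\ge3$~\cite{Chan10,Chan13}. Throughout, $\OO(\cdot)$ may hide factors depending on~$d$, whereas a constant in an exponent does not depend on~$d$. The \emph{Combinatorial Clique Hypothesis} says that, for all $d\ge3$ and $\eta>0$, no combinatorial algorithm detects a $d$-clique in a $V$-vertex graph in $\OO(V^{d-\eta})$ time. As usual, ``combinatorial'' is an informal term that excludes fast matrix multiplication.

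\section{Incremental Stable Roommates Parameterized by the Number of Changes}\label{sec:equiv}

The goal of this section is the following equivalence.

\begin{theorem}\label{th:equiv}
For every fixed $d\ge1$, the following problems reduce to one another in linear time:
\begin{enumerate}
\item[(i)] \ISR{} with $|\PP_1\oplus\PP_2|\le d$,
\item[(ii)] \ISR{} with at most $d$ changed agents,
\item[(iii)] $d$-\Depth.
\end{enumerate}
The reduction from (ii) to (iii) creates at most $n/2$ boxes.
\end{theorem}

Problem (i) is a special case of (ii). We reduce (iii) to (i) in Section~\ref{sec:hard} and (ii) to (iii) in Section~\ref{sec:boxes}. The known algorithms for \Depth{} then give the following bounds.

\begin{corollary}\label{cor:time}
\ISR{} with $d$ changed agents can be solved in $\OO(n+m)$ time for $d=1$, in $\OO(m+n\log n)$ time for $d=2$, and in $\OO(m+n^{d/2})$ time for every fixed $d\ge3$.
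\end{corollary}

In the other direction, the usual encoding of cliques by boxes (cf.~\cite{Chan10,Kun}) carries over.

\begin{corollary}\label{cor:lower}
Let $d>h\ge2$ and $\alpha\ge1$. If \ISR{} with $|\PP_1\oplus\PP_2|\le d$ can be solved in $\OO((n+m)^\alpha)$ time, then $d$-cliques in $h$-uniform hypergraphs with $V$ vertices can be detected in $\OO(V^{h\alpha})$ time. In particular, a combinatorial algorithm with $\alpha<d/2$ would refute the Combinatorial Clique Hypothesis.
\end{corollary}
\begin{proof}
For every set of $h$ coordinates and every ordering of a hyperedge, take the box of all points in $[V]^d$ that have this ordered hyperedge in these coordinates. There are $\OO(V^h)$ boxes. A point has depth $\binom dh$ if and only if its coordinates form a clique. Now apply Theorem~\ref{th:equiv}.
\end{proof}

\subsection{Hardness}\label{sec:hard}

\begin{proposition}\label{pr:hard}
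For fixed $d$, there is a linear-time reduction from $d$-\Depth{} to \ISR{} with $|\PP_1\oplus\PP_2|=d$.
\end{proposition}

We adapt the gadgets of Boehmer et al.~\cite[Theorem~1]{BHN}. There are two differences: a selection gadget now costs one swap instead of two, and a single 4-cycle now tests an interval in each of the $d$ selection gadgets.

A \emph{4-cycle} consists of agents $v_1,\dots,v_4$, where $v_j$ ranks $v_{j+1}$ first and $v_{j-1}$ last (indices modulo~4). It is matched \emph{up} by $\{v_1,v_2\},\{v_3,v_4\}$ and \emph{down} by $\{v_1,v_4\},\{v_2,v_3\}$. In the first case $v_1$ and $v_3$ get their first choices, and in the second case $v_2$ and $v_4$ do. In neither case does a pair inside the cycle block.

\subparagraph{Selection Gadget.}
For each $c\in[d]$, there are agents $s^c,\bar s^c,t^c,\bar t^c$ and, for each $i\in[\nu]$, a 4-cycle $a^c_{i,1},\dots,a^c_{i,4}$. Agent $a^c_{i,1}$ ranks $s^c$ second, and $a^c_{i,4}$ ranks $\bar s^c$ second. In $\PP_1$, the other lists are
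\begin{align*}
s^c&:\ t^c\succ a^c_{1,1}\succ\dots\succ a^c_{\nu,1}, & t^c&:\ s^c\succ\bar t^c,\\
\bar s^c&:\ \bar t^c\succ a^c_{\nu,4}\succ\dots\succ a^c_{1,4}, & \bar t^c&:\ t^c\succ\bar s^c.
\end{align*}

\subparagraph{Box Gadget.}
We add the \emph{balancing} boxes $\{x\in[\nu]^d\mid x_c\le j\}$ for $c\in[d]$ and $j\in[\nu-1]$. They do not count towards $\dep(x)$. Each given or balancing box $B=\prod_c[l_c,u_c]$ gets a 4-cycle $b_{B,1},\dots,b_{B,4}$. Agent $b_{B,1}$ ranks all agents $s^c,\bar s^c$, in any order, between its first and last choice. We insert $b_{B,1}$ into the list of $s^c$ after $a^c_{u_c,1}$ and before the next $a$-agent. Likewise, we insert it into the list of $\bar s^c$ after $a^c_{l_c,4}$ and before the next $a$-agent.

\subparagraph{The Reduction.}
Profile $\PP_2$ arises by swapping the two entries in the list of each~$t^c$. Matching $M_1$ contains all pairs $\{s^c,t^c\}$ and $\{\bar s^c,\bar t^c\}$, matches the selection cycles up, and matches the box cycles down. It is stable in $\PP_1$, because $s^c$, $\bar s^c$, and $t^c$ have their first choices and every pair without one of them lies inside a cycle. We set $k:=2|M_1|-4\lambda-4d(\nu-1)$.

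\begin{proof}[Proof of Proposition~\ref{pr:hard}]
The construction takes linear time. For $x\in[\nu]^d$, define a perfect matching $M_x$ as follows. For each $c$, it contains $\{t^c,\bar t^c\}$, $\{s^c,a^c_{x_c,1}\}$, $\{\bar s^c,a^c_{x_c,4}\}$, and $\{a^c_{x_c,2},a^c_{x_c,3}\}$. Selection cycle $i$ of gadget $c$ is matched up if $i<x_c$ and down if $i>x_c$. The cycle of a box $B$ is matched down if $x\in B$ and up otherwise.

Matching $M_x$ is stable in~$\PP_2$. Indeed, every agent that $s^c$ or $\bar s^c$ prefers to its partner has its first choice. In cycle $x_c$, the agents $a^c_{x_c,1}$, $a^c_{x_c,2}$, and $a^c_{x_c,4}$ prefer their partners to their cyclic predecessors, so no pair inside this cycle blocks. As $x$ lies in $\sum_c(\nu-x_c)$ balancing boxes,
\[
|M_x\cap M_1|=2\sum_c(x_c-1)+2\sum_c(\nu-x_c)+2\dep(x)=2d(\nu-1)+2\dep(x).
\]

Conversely, let $M$ be stable in~$\PP_2$. It is perfect by Lemma~\ref{lem:basic}(a), and it contains the mutual first choices $\{t^c,\bar t^c\}$. By parity, every box cycle is matched internally. So $s^c$ is matched to some $a^c_{x_c,1}$. Again by parity, $\bar s^c$ is matched to $a^c_{x_c,4}$. Cycle $x_c$ therefore shares no pair with~$M_1$. Each cycle $i>x_c$ is matched down, since otherwise $\{\bar s^c,a^c_{i,4}\}$ blocks. If $x\notin B$, then some $s^c$ or $\bar s^c$ prefers $b_{B,1}$ to its partner, so the cycle of $B$ is matched up. Hence $|M\cap M_1|\le|M_x\cap M_1|$.

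It follows that the minimum of $|M_1\triangle M|$ is $2|M_1|-4d(\nu-1)-4\max_x\dep(x)$.
\end{proof}

\subsection{Representing Pairs by Boxes}\label{sec:boxes}

We now show that every \ISR{} instance has the geometric structure just constructed.

\begin{proposition}\label{pr:boxes}
Given an \ISR{} instance with at most $d$ changed agents, one can compute in $\OO(n+m)$ time a possibly empty box $B_p\subseteq\ZZ^d$ for each $p\in M_1$ such that the following holds. A nonempty set $Y\subseteq M_1$ is contained in a stable matching in $\PP_2$ if and only if $\bigcap_{p\in Y}B_p\ne\emptyset$. If so, such a matching can be found in $\OO(n+m)$ time.
\end{proposition}

\subsubsection{High-Level Description}

The algorithm of Boehmer et al.~\cite{BHN} guesses, among other things, the new pairs in which both agents are worse off and the old pairs in which both agents are better off. We use variants of these two kinds of pairs, which we call \emph{marks}, but we do not guess them.

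We pass to the bipartite double cover of $\PP_2$, where each mark is an arc between two rotations. A counting argument shows that these arcs form a flow of value at most~$2d$. By the symmetry of the cover, the flow splits into at most $d$ paths and their mirror images. The paths are our coordinate axes. Finally, two stable matchings with the same marks can be merged without losing a pair of~$M_1$. Thus every conflict between two pairs of $M_1$ is visible on one of the axes.

\subsubsection{Formal Description and Proof of Correctness}

\subparagraph{The Double Cover.}
We use a standard construction (see, e.g.,~\cite{DM}). Each agent $a$ is replaced by a man $a'$ and a woman $a''$, who rank the opposite copies of the other agents as $a$ does in~$\PP_2$. We write $(a,b)$ for the pair of $a'$ and $b''$ and call $(a,b)^*:=(b,a)$ its \emph{mirror image}. Mirroring maps stable matchings to stable matchings. For a set $M$ of pairs, let $\hat M:=\{(a,b),(b,a)\mid\{a,b\}\in M\}$. The stable matchings $S$ of the cover with $S^*=S$ are exactly the matchings $\hat M$ with $M$ stable in~$\PP_2$.

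Let $\Pi$ be the poset of the cover, and let $X^*$ denote the ideal of $(S_X)^*$. For each $\rho\in\Pi$, there is a unique $\rho^*\in\Pi$ such that
\begin{equation}\label{eq:mirror}
\rho\in X\iff\rho^*\notin X^*\qquad\text{for all ideals }X.
\end{equation}
Indeed, $\bot^*=\top$ and $\top^*=\bot$. Every rotation equals $e^+$ for some pair $e$, and \eqref{eq:pm} gives $(e^+)^*=(e^*)^-$. By \eqref{eq:mirror}, the map $\rho\mapsto\rho^*$ is an order-reversing involution. Let $X_0=X_0^*$ be the ideal of~$\hat M_0$.

\subparagraph{Marks.}
Let $Z$ consist of the changed agents and their partners in~$M_1$, so $|Z|\le2d$. Let $\hat Z$ contain both copies of these agents, and let $R$ be the set of pairs of $\hat M_1$ outside~$\hat Z$. Each agent $v$ of the cover gets an \emph{old position} $o(v)$. For $v\notin\hat Z$, it is $R(v)$, which may be~$\square$. For $v\in\hat Z$, it is a fictitious partner ranked above everybody. As $M_1$ is stable in $\PP_1$ and the lists outside $Z$ are unchanged,
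\begin{equation}\label{eq:old}
\text{no acceptable pair }\{v,w\}\text{ has both }w\succ_vo(v)\text{ and }v\succ_wo(w).
\end{equation}
There are two kinds of marks:
\begin{itemize}
\item an \emph{H-mark} is a stable pair $\{v,w\}$ of the cover with $o(v)\succ_vw$ and $o(w)\succ_wv$;
\item an \emph{F-mark} is a pair of $R$ that is not a stable pair of the cover.
\end{itemize}
The mirror image of a mark is a mark.

\begin{lemma}\label{lem:count}
All ideals are left by the same number of marks, and this number is at most~$2d$.
\end{lemma}
\begin{proof}
Let $h$ and $f$ be the numbers of H-marks and F-marks leaving an ideal $X$, and let $S:=S_X$. Set $\sigma(v)$ to $1$, $0$, or $-1$ according to whether $S(v)$ is better than, equal to, or worse than~$o(v)$. We compute $\sum_v\sigma(v)$ in two ways.

First, group the agents by~$S$. A pair of $S\cap R$ contributes~$0$. In a pair of $S\setminus R$, both signs are nonzero, and by \eqref{eq:old} they are not both positive. So the pair contributes $-2$ if it is an H-mark, and $0$ otherwise. The unmatched agents contribute some $-u\le0$. The sum is $-2h-u$.

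Second, group the agents by~$R$. In a pair of $R\setminus S$, both signs are nonzero, and they are not both negative because $S$ is stable. They are both positive if and only if the pair is an F-mark leaving~$X$. The agents of $\hat Z$ contribute $-|\hat Z|$, and the other agents not covered by $R$ contribute some $u'\ge0$. The sum is $2f+u'-|\hat Z|$.

Thus $h+f=(|\hat Z|-u-u')/2\le|Z|\le2d$. By Lemma~\ref{lem:basic}(a), neither $u$ nor $u'$ depends on~$X$.
\end{proof}

\begin{lemma}\label{lem:merge}
If the same marks leave the ideals $X$ and $X'$, then some stable matching of the cover contains $\hat M_1\cap(S_X\cup S_{X'})$.
\end{lemma}
\begin{proof}
Let $S:=S_X$ and $S':=S_{X'}$. Let $\tilde S(v)$ be the median of $S(v)$, $S'(v)$, and $o(v)$ in the order of~$v$. This is never the fictitious partner. We first show that $\tilde S(v)=w\ne\square$ implies $\tilde S(w)=v$. This is clear if $S(v)=S'(v)$. Otherwise, up to exchanging $S$ and $S'$, there are two cases.

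\emph{Case 1: $w=o(v)$ and $S(v)\succeq_vw\succeq_vS'(v)$.} Then $o(w)=v$, and the stability of $S'$ gives $S'(w)\succeq_wv$. Suppose that $S(w)\succ_wv$. Then $\{v,w\}$ leaves $X$ without belonging to $S$, so it is an F-mark. It therefore also leaves $X'$, which forces $S'(v)=w$. But an F-mark is not a stable pair. Hence $S'(w)\succeq_wv\succeq_wS(w)$, and $\tilde S(w)=v$.

\emph{Case 2: $w=S(v)$ lies strictly between $o(v)$ and $S'(v)$.} The pair $\{v,w\}$ is not in $R$. It is not an H-mark, since it belongs to $S$ but not to~$S'$. By \eqref{eq:old}, exactly one of its agents prefers the other to its old position. By Lemma~\ref{lem:basic}(b), exactly one of them prefers the other to its partner in~$S'$. Agent $v$ has exactly one of these two properties, so $w$ has exactly the other. Thus $v=S(w)$ lies between $o(w)$ and $S'(w)$, and $\tilde S(w)=v$.

So $\tilde S$ is a matching. If a pair blocked it, then each of its agents would prefer the other to at least two of its positions in $S$, $S'$, and~$o$. One of the three would be common to both agents, contradicting the stability of $S$, the stability of $S'$, or~\eqref{eq:old}.

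Finally, consider a pair of $\hat M_1\cap(S\cup S')$. If it is in $R$, then two of the three positions of its agents coincide, so it belongs to~$\tilde S$. Otherwise, both its agents are in~$\hat Z$. It is then an H-mark and belongs to $S\cap S'\subseteq\tilde S$.
\end{proof}

\subparagraph{Axes.}
A mark with $e^-=e^+$ leaves no ideal, and we ignore it from now on. We regard every other mark $e$ as an arc from $e^-$ to~$e^+$.

\begin{lemma}\label{lem:paths}
In $\OO(n+m)$ time, one can find $\bot$--$\top$ paths $W_1,\dots,W_\delta$ of marks, with $\delta\le d$, such that every mark or its mirror image lies on one of them.
\end{lemma}
\begin{proof}
For a rotation $\rho$, apply Lemma~\ref{lem:count} to the ideals $\{\rho'\mid\rho'\le\rho\}$ and $\{\rho'\mid\rho'<\rho\}$. This shows that equally many marks start and end at~$\rho$. Since the marks form an acyclic digraph, they can be partitioned greedily into $\bot$--$\top$ paths. Each path has exactly one arc $e$ leaving~$X_0$. Let $Q_e$ be the final part of the path, starting with~$e$.

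As $X_0^*=X_0$, the marks leaving $X_0$ form $\delta\le d$ couples $\{e,e^*\}$. For each couple, the mirror image of $Q_{e^*}$ is a path from $\bot$ whose last arc is~$e$. Continuing it along $Q_e$ gives the path $W_i$ of this couple. Every mark or its mirror image has its head outside $X_0$ and thus lies on some~$Q_e$. Each $Q_e$ is part of some $W_i$ or of its mirror image.
\end{proof}

\subparagraph{Boxes.}
Let $\bot=\rho^i_0<\rho^i_1<\dots<\rho^i_{r_i}=\top$ be the vertices of~$W_i$. For a pair $e$ of the cover, define the interval
\[
I_i(e):=\{j\in[r_i]\mid \rho^i_j\not\le e^-\text{ and }e^+\not\le\rho^i_{j-1}\}.
\]
Let $p=\{a,b\}\in M_1$. If $(a,b)$ is not a stable pair of the cover, then set $B_p:=\emptyset$. Otherwise, set
\[
B_p:=\prod_{i=1}^{\delta}\bigl(I_i((a,b))\cap I_i((b,a))\bigr)\times\{1\}^{d-\delta}.
\]

\subparagraph{Putting the Pieces Together.}
\begin{proof}[Proof of Proposition~\ref{pr:boxes}]
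Two passes over the rotation digraph in topological order determine, for every $\rho\in\Pi$, the last vertex of $W_i$ below $\rho$ and the first one above~$\rho$. So all boxes are found in $\OO(n+m)$ time per path.

$(\Rightarrow)$: Let $Y\subseteq M$ for a stable matching $M$ in $\PP_2$, and let $X$ be the ideal of~$\hat M$. Let $x_i$ be the least $j$ with $\rho^i_j\notin X$. Every $e\in\hat Y$ is a stable pair that leaves $X$, so $x_i\in I_i(e)$. This gives a common point of the boxes.

$(\Leftarrow)$: Let $x$ be a common point. All pairs in $\hat Y$ are stable, so $e^-<e^+$ for $e\in\hat Y$. We claim that $e^+\not\le f^-$ for all $e,f\in\hat Y$. Suppose otherwise, and consider the ideals
\[
X':=\{\rho\mid\rho\le f^-\}\qquad\text{and}\qquad X:=\{\rho\in X'\mid e^+\not\le\rho\}.
\]
Then $e\in S_X$ and $f\in S_{X'}$, but no ideal is left by both $e$ and~$f$. By Lemma~\ref{lem:merge}, some mark leaves exactly one of $X$ and~$X'$. This mark has an endpoint $\rho\in X'\setminus X$, that is, $e^+\le\rho\le f^-$. Replacing $(e,f,\rho)$ by $(f^*,e^*,\rho^*)$ if necessary, we may assume by Lemma~\ref{lem:paths} that $\rho=\rho^i_j$ for some $i$ and~$j$. Now $x_i\in I_i(e)$ gives $x_i\le j$, while $x_i\in I_i(f)$ gives $x_i>j$. This contradiction proves the claim.

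By the claim, every pair of $\hat Y$ leaves the ideal $X:=\{\rho\mid\rho\le f^-\text{ for some }f\in\hat Y\}$. As $\hat Y$ is closed under mirroring, these pairs also leave~$X^*$. Let $\tilde X$ consist of the elements contained in at least two of $X$, $X^*$, and~$X_0$. This is an ideal, it is left by every pair of $\hat Y$, and $\tilde X^*=\tilde X$ by~\eqref{eq:mirror}. Hence $S_{\tilde X}=\hat M$ for a stable matching $M\supseteq Y$ in~$\PP_2$, which we have constructed in linear time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:equiv}]
Proposition~\ref{pr:hard} reduces (iii) to (i). By Proposition~\ref{pr:boxes}, the maximum of $|M_1\cap M_2|$ equals the maximum depth of at most $|M_1|\le n/2$ boxes. Their coordinates are in $\OO(n+m)$, so counting sort replaces them by ranks in linear time. This reduces (ii) to (iii).
\end{proof}

\section{Beyond the Exponent $d/2$}\label{sec:fast}

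Corollary~\ref{cor:lower} leaves room for algorithms based on matrix multiplication. We give such an algorithm in Section~\ref{sec:alg} and relate further progress to clique detection in Section~\ref{sec:hyper}.

\subsection{An Algebraic Algorithm}\label{sec:alg}

\begin{theorem}\label{th:fast}
There are absolute constants $\varepsilon>0$ and $C$ such that, for every fixed $d$, the problem $d$-\Depth{} can be solved deterministically in $\OO(N^{(1/2-\varepsilon)d+C})$ time. Consequently, \ISR{} with $d$ changed agents can be solved in $\OO(n^{(1/2-\varepsilon)d+C})$ time.
\end{theorem}

\subsubsection{High-Level Description}

We compute $\sum_xz^{\dep(x)}$ for a large integer~$z$. We partition the space so that many cells share the same few boxes that are crossed in more than one dimension. The contributions of these cells are values of one multilinear form at many different inputs. The partition of Overmars and Yap~\cite{OY} writes this form as a sum of $L$ products of four linear forms. Spending time $L$ per input would give back the exponent~$d/2$.

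Instead, we add up the linear forms of $\mu$ inputs before multiplying them, and subtract the unwanted cross terms. This is in the spirit of Pan's trilinear aggregation~\cite{Pan}. We let each input enumerate the $L$ products in its own order, chosen so that every cross term is cheap for one of the three ways of pairing its four factors. Using different pairings for different terms of a signed sum is also the principle behind recent hyperclique algorithms~\cite{ALPPW,Fischer}. Those algorithms need factors that omit some of the summation indices, whereas our factors depend on all of them.

\subsubsection{Formal Description and Proof of Correctness}

We use the following theorem of Lotti and Romani~\cite{LR}: for every $\eta>0$, there is an integer $K$ such that a $D\times D$ matrix and a $D\times D^K$ matrix over $\mathbb{Q}$ can be multiplied with $\OO(D^{K+1+\eta})$ arithmetic operations. Hence applying one $D\times D$ matrix to $G$ vectors takes
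\begin{equation}\label{eq:batch}
\OO\bigl((G+D^K)\,D^{1+\eta}\bigr)
\end{equation}
operations. We fix $\eta:=1/4104$ and make no attempt to optimize constants.

\subparagraph{Evaluating One Form Many Times.}

\begin{lemma}\label{lem:batch}
There is an absolute constant $K_1$ with the following property. Let $\mu\ge2$ be a power of two, $R_0:=\mu^{516}$, $R_1=R_2=R_3:=\mu^{512}$, and $L:=R_0R_1R_2R_3=\mu^{2052}$. For $s\in\{0,1,2,3\}$, let $Y_s$ be a set partitioned into at most $R_s$ blocks of size at most~$R_s$. Let
\[
T(g_0,g_1,g_2,g_3)=\sum_{\xi\in\Xi}\ \prod_{s=0}^3\langle c_{s,\xi},g_s\rangle\qquad(g_s\in\ZZ^{Y_s}),
\]
where $|\Xi|\le L$ and each $c_{s,\xi}\in\ZZ^{Y_s}$ is supported in a single block. Then the sum of the values of $T$ at $Q$ given inputs can be computed with $\OO(QL/\sqrt\mu+L^{K_1})$ operations.
\end{lemma}
\begin{proof}
Let $w:=64\log_2\mu$ and $\kappa:=2^w=\mu^{64}$, so $R_s\ge\kappa^8$. We call the elements of $\Xi$ \emph{terms}.

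\emph{Step 1: Coloring the blocks.} Split the terms using a given block of $Y_s$ into as few sets of size at most $L/R_s$ as possible. Give each set its own copy of the block, and copy the entries of the inputs accordingly. After adding empty blocks, $Y_s$ has exactly $2R_s$ blocks, each used by at most $L/R_s$ terms.

We color the blocks with the $\kappa$ strings in $\{0,1\}^w$. Divide the blocks of each $Y_s$ into sets of size $\kappa$, and assign the colors within each set by an independent, uniformly random cyclic shift. Each color then covers at most $2R_s^2/\kappa$ elements of~$Y_s$. Each term receives a vector $\chi=(\chi_0,\dots,\chi_3)$ of four colors. Let $n_\chi$ be the number of terms with vector~$\chi$.

Two terms sharing no block receive the same vector with probability at most $\kappa^{-4}$. At most $4L^2/\kappa^8$ ordered pairs of terms share a block. So the expectation of $\sum_\chi n_\chi^2$ is at most $|\Xi|^2/\kappa^4+4L^2/\kappa^8$. The method of conditional expectations finds shifts meeting this bound in $L^{\OO(1)}$ time. For these shifts,
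\[
\sum_\chi\bigl(n_\chi-|\Xi|/\kappa^4\bigr)^2=\sum_\chi n_\chi^2-|\Xi|^2/\kappa^4\le4L^2/\kappa^8,
\]
and hence $n_\chi\le\Lambda:=3L/\kappa^4$ for all~$\chi$. After adding zero terms, we can index the terms by the pairs $(\chi,\lambda)$ with $\lambda\in[\Lambda]$. The vector $c_{s,(\chi,\lambda)}$ is supported on elements of color~$\chi_s$.

\emph{Step 2: Choosing $\mu$ enumerations of the terms.} We choose a set $\mathcal C\subseteq\ZZ_4^w$ of size $\mu$ such that, for distinct $\tau,\tau'\in\mathcal C$, each of $1,2,3$ occurs at least $w/8$ times in $\tau-\tau'$. By Hoeffding's inequality, at most a fraction $3e^{-w/32}<1/\mu$ of all differences violates this condition. So $\mathcal C$ can be chosen greedily in $L^{\OO(1)}$ time.

Let $\Omega:=\{0,1\}^{[w]\times\ZZ_4}\times[\Lambda]$, so $|\Omega|=3L$. For $\tau\in\mathcal C$ and $\omega=(H,\lambda)\in\Omega$, let $\xi^\tau(\omega)$ be the term $(\chi,\lambda)$ with
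\[
\chi_s=(H_{j,\tau_j+s})_{j\in[w]}\qquad\text{for }s=0,1,2,3.
\]
For each $\tau$, this is a bijection from $\Omega$ to the terms.

\emph{Step 3: Aggregating.} Divide the inputs into $G:=\lceil Q/\mu\rceil$ groups, padding with zero inputs. Index the inputs of a group as $g^\tau$ with $\tau\in\mathcal C$, and put $\phi^\tau_s(\omega):=\langle c_{s,\xi^\tau(\omega)},g^\tau_s\rangle$. Since $T(g^\tau)=\sum_\omega\prod_s\phi_s^\tau(\omega)$, we have
\begin{equation}\label{eq:agg}
\sum_{\tau\in\mathcal C}T(g^\tau)=\sum_{\omega\in\Omega}\prod_{s=0}^3\Bigl(\sum_{\tau\in\mathcal C}\phi^\tau_s(\omega)\Bigr)-\sum_{\substack{\tau^0,\dots,\tau^3\in\mathcal C\\\text{not all equal}}}\ \sum_{\omega\in\Omega}\prod_{s=0}^3\phi^{\tau^s}_s(\omega).
\end{equation}

Consider the first sum on the right. For each $s$, the vector $\sum_\tau\phi^\tau_s\in\ZZ^\Omega$ is a linear image of the concatenation of the vectors $g_s^\tau$, which has length at most $2\mu R_0^2\le3L$. The matrix of this map is the same for all groups. By~\eqref{eq:batch}, the first sum can be computed for all groups together with $\OO((G+L^K)L^{1+\eta})$ operations.

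Now consider one of the fewer than $\mu^4$ cross terms $(\tau^0,\dots,\tau^3)$. Choose $s\in\{1,2,3\}$ with $\tau^s\ne\tau^0$, and let $s',s''$ be the other two elements of $\{1,2,3\}$. There are at least $w/8$ positions $j$ with $\tau^0_j=\tau^s_j+s$. In these positions, color $\chi_0$ of $\xi^{\tau^0}(\omega)$ agrees with color $\chi_s$ of $\xi^{\tau^s}(\omega)$ for every~$\omega$. So $\phi_0^{\tau^0}(\omega)\,\phi_s^{\tau^s}(\omega)$ is a linear combination of only those products $g_0^{\tau^0}(y)\,g_s^{\tau^s}(y')$ for which the colors of $y$ and $y'$ agree in these positions. The number of such products is at most
\[
\kappa^2\,2^{-w/8}\cdot\frac{2R_0^2}{\kappa}\cdot\frac{2R_s^2}{\kappa}=4\mu^{2048}=\frac{4L}{\mu^4}.
\]
The number of products $g_{s'}^{\tau^{s'}}(y)\,g_{s''}^{\tau^{s''}}(y')$ is at most $4R_1^4=4L/\mu^4$ as well. Thus the cross term equals $u^{\mathsf T}Av$, where $u$ and $v$ list these two families of products and the matrix $A$ is the same for all groups. By~\eqref{eq:batch}, all cross terms of all groups take $\mu^4\cdot\OO((G+L^K)(L/\mu^4)^{1+\eta})$ operations.

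All matrices can be written down with $L^{\OO(1)}$ operations. Since $L^\eta=\sqrt\mu$, the total is $\OO(QL/\sqrt\mu+L^{K_1})$ for a suitable~$K_1$.
\end{proof}

\subparagraph{Partitioning the Space.}
The \emph{walls} of a box $\prod_j[l_j,u_j]$ in dimension $j$ are $l_j-\frac12$ and $u_j+\frac12$. A \emph{cell} is a product of intervals, called its \emph{sides}. A side \emph{crosses} a box if a wall of the box in that dimension lies between two points of the side. On a cell, the indicator function of a box depends only on the coordinates whose sides cross it. In particular, the boxes crossed by at most one side contribute a function $\sum_jf_j(x_j)$ to the depth, where the $f_j$ take nonnegative integer values.

We use the construction of Overmars and Yap~\cite{OY} with adjustable integer thresholds $\theta_{j,i}\ge0$, where $j\in[d]$ and $0\le i\le h$. Suppose that sides $C_1,\dots,C_{j-1}$ have been chosen, and let $\BB_i$ be the set of boxes crossed by at least $i$ of them. For each $i\le h$, sort the walls of $\BB_i$ in dimension $j$, with multiplicities, and cut the $j$-th axis at every $(\theta_{j,i}+1)$-st of them. Then recurse on each resulting interval~$C_j$. This partitions the space into cells, in $N^{\OO(1)}$ time per cell. The following properties are immediate.
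\begin{enumerate}
\item[(P1)] There are at most $1+\sum_i2|\BB_i|/(\theta_{j,i}+1)$ choices for~$C_j$.
\item[(P2)] Side $C_j$ crosses at most $\theta_{j,i}$ boxes of $\BB_i$. Hence at most $\sum_j\theta_{j,i}$ boxes are crossed by more than $i$ sides of a cell.
\item[(P3)] The cuts made for $i=0$ do not depend on the earlier sides.
\end{enumerate}

\begin{lemma}\label{lem:window}
There is an absolute constant $K_2\ge1$ with the following property. Fix $q\ge1$, and let $\BB'$ be a family of $\OO(b)$ boxes in dimension $8208q$. Let $U_j$ be the set of intervals into which their walls divide the $j$-th axis. For an integer $z$ and vectors $g_j\in\ZZ^{U_j}$, let
\[
T_{\BB'}(g):=\sum_{y\in\prod_jU_j}z^{\dep_{\BB'}(y)}\prod_jg_j(y_j).
\]
Then the sum of $Q$ values of $T_{\BB'}$ can be computed with $\OO(Qb^{4103q}+b^{K_2q})$ operations.
\end{lemma}
\begin{proof}
Regard the elements of $U_j$ as the points of the $j$-th axis, so that there is a wall between any two consecutive points. Partition the space with $h=1$, $\theta_{j,0}=\lceil\sqrt b\rceil$, and $\theta_{j,1}=0$. By (P1)--(P3), there is a power of two $r=\OO(\sqrt b)$, $r\ge2$, with the following properties. There are at most $r^{8208q}$ cells. The cuts for $i=0$ divide each $U_j$ into at most $r$ blocks of at most $r$ points, and every side lies within one block. Every box is crossed by at most one side of a cell.

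The contribution of a cell to $T_{\BB'}(g)$ is therefore a product $\prod_j\sum_{y_j\in C_j}z^{f_j(y_j)}g_j(y_j)$. Divide the dimensions into one set of size $2064q$ and three sets of size $2048q$. For each set, take the tensor product of its vectors~$g_j$, and take the products of its blocks as blocks. Then Lemma~\ref{lem:batch} applies with $\mu=r^{4q}$ and $L=r^{8208q}$. We have $L/\sqrt\mu=r^{8206q}=\OO(b^{4103q})$, which also covers the cost of forming the tensor products of one input.
\end{proof}

\subparagraph{Putting the Pieces Together.}
\begin{proof}[Proof of Theorem~\ref{th:fast}]
Adding at most $8208$ dummy dimensions only changes $C$, so assume that $d=8209q$. Let $I$ contain the first $8208q$ dimensions and $J$ the last~$q$. With $z:=\nu^d+1$, the maximum depth is $\lfloor\log_z\Sigma\rfloor$, where $\Sigma:=\sum_{x\in[\nu]^d}z^{\dep(x)}$. It suffices to compute~$\Sigma$.

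Let $b:=\lceil N^{1/(4K_2)}\rceil$. Partition the space with $h=1$, $\theta_{j,0}=\lceil\sqrt{Nb}\rceil$ for all $j$, $\theta_{j,1}=b$ for $j\in I$, and $\theta_{j,1}=0$ for $j\in J$. By (P1) and (P2), there are $\OO(\sqrt{N/b})$ choices for a side in $I$ and $\OO(\sqrt{Nb})$ choices for a side in~$J$. Write the cells as $C_I\times C_J$. There are $\OO((N/b)^{4104q})$ choices of $C_I$, and each has $\OO((Nb)^{q/2})$ choices of~$C_J$.

Fix~$C_I$. By (P2), the set $\BB$ of boxes crossed by at least two of its sides has size $\OO(b)$. A side in $J$ crosses no box that is crossed by an earlier side. This has two consequences. First, every box outside $\BB$ is crossed by at most one side of $C_I\times C_J$. Second, the $J$-projection of each box in $\BB$ either contains $C_J$ or is disjoint from it. Let $\BB'$ consist of the $I$-projections of the boxes of $\BB$ whose $J$-projection contains~$C_J$. On the cell, we then have
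\[
\dep(x)=\dep_{\BB'}(x_I)+\sum_{j\in[d]}f_j(x_j).
\]
For $j\in I$ and $y\in U_j$, set $g_j(y):=\sum_{x_j\in y\cap C_j}z^{f_j(x_j)}$. Multiply $g_1$ by $\prod_{j\in J}\sum_{x_j\in C_j}z^{f_j(x_j)}$. The contribution of the cell to $\Sigma$ is then $T_{\BB'}(g)$, and $g$ is found in $N^{\OO(1)}$ time.

The walls of $\BB$ divide each axis in $J$ into $\OO(b)$ intervals. So, as $C_J$ varies, only $\OO(b^q)$ different families $\BB'$ occur. We group the cells by their family and apply Lemma~\ref{lem:window} to each group. Up to a factor $N^{\OO(1)}$, the total number of operations is
\[
(N/b)^{4104q}\Bigl((Nb)^{q/2}\,b^{4103q}+b^q\,b^{K_2q}\Bigr)\le N^{d/2}b^{-q/2}+N^{d/2-q/2}\,b^{K_2q}=\OO\bigl(N^{d/2-q/(8K_2)}\bigr).
\]
All numbers have $\OO(N\log N)$ bits. This includes those inside the matrix multiplications, where a fixed rational bilinear algorithm is applied recursively to depth $\OO(\log N)$. So each operation takes $\OO(N^3)$ time, and the bound holds with $\varepsilon=1/(8\cdot8209\,K_2)$. The statement about \ISR{} follows from Theorem~\ref{th:equiv} and $m=\OO(n^2)$.
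\end{proof}

\subsection{Cliques and Hypercliques}\label{sec:hyper}

The same partition yields a partial converse of Corollary~\ref{cor:lower}.

\begin{proposition}\label{pr:hyper}
Let $\ell>h\ge2$ and $h/\ell\le\gamma\le1$. Suppose that $\ell$-cliques in $h$-uniform hypergraphs with $V$ vertices can be detected in $\OO(V^{\gamma\ell})$ time. Then $d$-\Depth, and hence \ISR{} with $d$ changed agents, can be solved in polynomial time with exponent
\[
\frac{1+(h-1)\gamma}{h+1}\,d+C',
\]
where $C'$ depends only on $h$ and~$\ell$.
\end{proposition}
\begin{proof}
We may assume that $\ell$ divides~$d$. Let $r:=\lceil N^{1/(h+1)}\rceil$. Partition the space with $\theta_{j,i}=r^{h-i}$ for $i<h$ and $\theta_{j,h}=0$. By (P1) and (P2), there are $\OO(r^d)$ cells. In each cell, no box is crossed by more than $h$ sides, and $\OO(r^{h-1})$ boxes are crossed by more than one.

Fix a cell. The walls of the latter boxes divide each side into $\OO(r^{h-1})$ intervals. The other boxes contribute $\sum_jf_j(x_j)$, so in each interval we need to keep only one maximizer of~$f_j$. Divide the coordinates into $\ell$ groups of equal size. Each group has $V=\OO(r^{(h-1)d/\ell})$ joint values. The depth is a sum of $\binom\ell h$ functions with values in $\{0,\dots,N\}$, one for each set of $h$ groups.

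We try all $(N+1)^{\binom\ell h}$ ways of prescribing the values of these functions. For each, we build the $\ell$-partite hypergraph of those $h$-tuples that attain the prescribed value. It has an $\ell$-clique if and only if some remaining point attains all prescribed values. Building and testing it takes $\OO(NV^h+V^{\gamma\ell})=\OO(Nr^{(h-1)\gamma d})$ time, which gives the claimed bound.
\end{proof}

By Corollary~\ref{cor:lower} and Proposition~\ref{pr:hyper}, \ISR{} can be solved with exponent $o(d)$ if and only if, for every $h$, detecting $\ell$-cliques in $h$-uniform hypergraphs is possible with exponent $o(\ell)$.

For graphs, Proposition~\ref{pr:hyper} gives the exponent $(1+\gamma)d/3+C'$. This beats $d/2$ only if $\gamma<1/2$, which the classical algorithm of Ne\v{s}et\v{r}il and Poljak~\cite{NP} cannot achieve. New clique algorithms have been announced very recently; one is used in~\cite{HM}. We have not verified their statements, and we rely on none of them. Any algorithm with exponent $o(\ell)$ for graphs would give the exponent $d/3+o(d)$ for \ISR{} and thus supersede Theorem~\ref{th:fast}.

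\section{Conclusion}

We have shown that each change of preferences adds exactly one dimension to \ISR: with $d$ changes, the problem is equivalent to computing the depth of boxes in dimension~$d$. This gives the exponent $d/2$, which is conditionally optimal for combinatorial algorithms and which algebraic methods beat for large~$d$.

The optimal exponent for unrestricted algorithms remains open, although by Theorem~\ref{th:equiv} it is now a purely geometric question. Our algebraic algorithm gives no improvement for small~$d$. It would be particularly interesting to know whether three changes can be handled in $\OO(m+n^{3/2-\eta})$ time for some $\eta>0$. We have also not addressed the question of Boehmer et al.~\cite{BHN} whether \ISR{} with complete lists is polynomial-time solvable for a constant number of master lists.

\end{document}
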